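\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{{\cal M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\bf Interference of Saddle Points in the Twisted CHL Index}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

The $\Z_N$ twisted index of quarter BPS dyons in a $\Z_M$ CHL model is expected to grow as $\exp(S_{BH}/N)$. Several poles of the partition function contribute at this order, and they can cancel. We compute the residues at the leading and subleading poles, and express the index as an explicit finite sum, with an error that is exponential only in the first power of the charges. The index vanishes identically in certain residue classes of charges. In every other class we prove the expected growth for almost all charges. For the $\Z_2$ twisted index of the unorbifolded theory we determine the growth along every ray in charge space, and find a family of charges with a logarithmic correction.

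\tableofcontents

\section{Introduction and Summary}\label{s1}

CHL models \cite{chl} are four dimensional ${\cal N}=4$ string theories in which a large class of quarter BPS dyons can be counted exactly \cite{dvv,js,ds}. When such a model has an additional $\Z_N$ symmetry, its generator can be inserted into the helicity trace. Sen argued that the resulting twisted index $d(\vec q)$ is controlled by a $\Z_N$ orbifold of the near horizon geometry \cite{twist}, so that
\be\label{pred}
|d(\vec q)|\sim e^{S/N},
\ee
where $S$ is the Bekenstein-Hawking entropy. In \cite{sen} he derived the generating function of $d(\vec q)$ in the CHL models, located its poles, and found that the dominant ones give contributions of this size.

Since then these generating functions have been related to Siegel modular forms with the simplest divisor \cite{gov,cg}, to Mathieu moonshine \cite{cheng,pv} and to mock Jacobi forms \cite{bbs}, and their low order coefficients have been tabulated \cite{gssv}. The sharpest form of \eqref{pred} that we know of in the literature is
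\be\label{nolog}
\ln|d(\vec q)|=S/N+O(1).
\ee
The absence of a $\ln S$ term was matched in \cite{logs} to a one loop calculation around the orbifold. More is known for the untwisted index. Its power corrections and subleading poles were analyzed in \cite{bjs,mp}, and for heterotic string theory on $T^6$ there are exact Rademacher expansions \cite{fr,cnr}.

The twisted index raises a question that does not arise for $N=1$, where one pole dominates. For $N>1$ there are several dominant poles, each carrying a charge dependent phase. Their locations can only give an upper bound on $|d(\vec q)|$. To decide whether \eqref{pred} and \eqref{nolog} hold one must add up their contributions. In this paper we shall do so for all the models of \cite{sen}, and we shall include the subleading poles as well.

The models are quotients of type IIB string theory on $\MM\times S^1\times\widetilde S^1$. Here $\MM$ is K3 or $T^4$, with a group $G=\Z_M\times\Z_N$ of symplectic automorphisms generated by $g_M$ and $g_N$. One divides by $g_M$ combined with a shift of order $M$ on $S^1$, and $d(\vec q)$ is minus the sixth helicity trace with $g_N$ inserted. We take $N\ge2$. On $T^4$ we also take $M\ge2$, with $g_M$ and $g_N$ rotating by $2\pi/M$ and $2\pi/N$ as in \cite{sen}. The possible pairs $(M,N)$ are listed in appendix \ref{sa}. The charges are those of the D1-D5-KK monopole system of \cite{sen}, with
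\be
Q^2=2n/M,\qquad P^2=2m,\qquad Q.P=J,\qquad n,m,J\in\Z .
\ee
We assume that $n$, $m$ and $\Delta=Q^2P^2-J^2$ are positive, and define
\be
S=\pi\sqrt\Delta,\qquad \tau_*=\frac{J+i\sqrt\Delta}{P^2},\qquad
\Lambda=Q^2+P^2,\qquad \lambda=\gcd(M,N).
\ee
The asymptotic moduli may lie in any fixed domain bounded by walls of marginal stability. Constants in our estimates depend on the model and on this domain.

Our results involve two modular forms $f_1$ and $f_2$ of the same weight $w$, given explicitly in appendix \ref{sa}. On K3, $f_2$ is an eta product and $f_1(\rho)=f_2(\rho/M)$. For $\tau=\tau_1+i\tau_2$ in the upper half plane let
\be\label{kappa}
\kappa_\ell(\tau)=\left(\frac{\tau}{\tau-\bar\tau}\right)^{w}
\frac1{f_1\big(-1/(\ell\tau)\big)\,f_2(-\bar\tau/\ell)} .
\ee
Let $\Gamma$ be the group generated by $T=\sm1101$ and $V=\sm10M1$, and $\widehat\Gamma$ its extension by $\sm{-1}001$, which acts as $\tau\to-\bar\tau$. For $\ell\in N\Z$, $\ell>0$, we define
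\be\label{K}
K_\ell(\tau)=\sum_\gamma
\exp\left[\frac{i\pi}{\ell}\Big(ac\,Q^2+(ad+bc)J+bd\,P^2\Big)\right]\kappa_\ell(\gamma\tau).
\ee
The sum contains one $\gamma=\sm abcd\in\widehat\Gamma$ for each value taken by the triple ($ac$ mod $M\ell$, $ad+bc$ mod $2\ell$, $bd$ mod $\ell$).\footnote{For $(M,N)=(6,2)$ and $\ell$ divisible by 3 one must add the terms \eqref{extra}. They do not affect $K_N$.} Note that $K_\ell$ depends on the charges only through $n,m$ mod $\ell$ and $J$ mod $2\ell$. We denote by $\langle K_\ell\rangle(x)$ its average over the hyperbolic circle with centre $\tau_*$ and radius $\cosh^{-1}x$, continued analytically to ${\rm Re}\,x>0$.

We can now summarize the results.

\begin{enumerate}
\item Let $\ell_0=\frac12\sqrt{\Delta/\Lambda}$. There is a constant $c_0$ such that, uniformly in the charges,
\be\label{main}
d(\vec q)=\frac{(-1)^J}{M}\sum_{\substack{\ell\in N\Z\\0<\ell<\ell_0}}\frac1\ell
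\int_{\ell/\ell_0}^1 dx\left(\frac{Sx}{\ell}+w+1\right)e^{Sx/\ell}\,\langle K_\ell\rangle(x)
+O\big(e^{c_0\sqrt\Lambda}\big).
\ee
On K3 the jumps across walls of marginal stability are themselves exponential in $\sqrt\Lambda$. There a formula independent of the moduli can improve this error only through the value of $c_0$. For $\tau_*$ in a compact set, \eqref{main} gives
\be\label{asym}
d(\vec q)=\frac{(-1)^J}{MN}\,e^{S/N}\left[K_N+\frac NS\Big(wK_N-\tfrac12\nabla^2K_N\Big)+O(S^{-2})\right]_{\tau=\tau_*},
\ee
where $\nabla^2=\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$.

\item The index is exactly zero unless
\be\label{sel}
\begin{array}{ll}
{\rm K3}: & n\equiv m\equiv-1 \ {\rm mod}\ \lambda;\\[3pt]
T^4: & m\equiv0\ {\rm mod}\ \lambda,\quad n\ \hbox{is odd if}\ (M,N)=(2,4),\\
& n\not\equiv1\ {\rm mod}\ 3\ \hbox{if}\ (M,N)=(3,3).
\end{array}
\ee
We shall call such charges allowed. For K3 with $M,N\le4$ this rule can already be read off from the additive lifts of \cite{gov}.

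\item There is no further obstruction to \eqref{pred} from congruences. In every allowed residue class $K_N$ is a real analytic function that does not vanish identically. Therefore \eqref{nolog} holds for almost all allowed charges, in the sense stated in \S\ref{s4}.

\item For $(M,N)=(1,2)$, \eqref{nolog} holds along every ray in the $(n,m,J)$ space, except for charges S-dual to those with $J=0$ and $n,m$ even. For the latter, with $n/m$ fixed,
\be\label{logcor}
d(\vec q)=\frac{\pi^2}{(2\tau_2)^6\,\eta(i\tau_2)^{24}}\ \frac{e^{S/2}}{S}\,\big[1+O(S^{-1})\big],\qquad \tau_2=\sqrt{n/m}.
\ee
Thus $\ln d(\vec q)=S/2-\ln S+O(1)$, and \eqref{nolog} fails for this family.
\end{enumerate}

We take the counting formula of \cite{sen} and its divisor as given. The contour deformation goes back to \cite{dvv,ds,bjs}, the use of modular transformations to compute subleading residues to \cite{mp}, and the idea of a charge dependent truncation to Hardy and Ramanujan \cite{hr}. As a check, setting $M=N=1$ in \eqref{asym} reproduces eq.~(3.14) of \cite{bjs}, including the normalization and the $1/S$ term.

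\section{The poles}\label{s2}

We write $e(x)=e^{2\pi ix}$ and $\Omega=\sm\rho vv\sigma=X+iY$, where $\rho$ and $\sigma$ are $M$ and $1/M$ times the variables of \cite{sen}. The index is
\be\label{int}
d(\vec q)=\frac{(-1)^{J+1}}M\int d\rho\,d\sigma\,dv\ \frac{e(-\vec q\cdot\Omega)}{\Phi(\Omega)},\qquad
\vec q\cdot\Omega\equiv\tfrac12Q^2\rho+\tfrac12P^2\sigma+Jv .
\ee
The real parts of $(\rho,\sigma,v)$ run over the periods $(M,1,1)$. The matrix $Y$ is fixed with large determinant, and its direction selects the domain of the moduli space.

For $u=(m_1,n_1,m_2,n_2,j)$ we define
\be
D_u=n_2\det\Omega-m_1\rho+n_1\sigma+jv+m_2,\qquad u^2=m_1n_1+m_2n_2+j^2/4 .
\ee
Let $L$ be the lattice with $m_1,m_2\in\Z$, $n_1\in M\Z$, $n_2\in N\Z$, $j\in2\Z$, and $L^*$ its dual under the pairing $2u\cdot u'$. By a number of states we shall mean a number of RR states of the $\sigma$-model on $\MM$ with $\bar L_0=0$, weighted by $(-1)^{J_L+J_R}$. We need three results from \cite{sen}, found in \S2 and appendices B and C there. The general theory behind them is due to Borcherds \cite{bor}.

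\begin{itemize}
\item[(a)] With $\chi$ the Euler number of $\MM$,\footnote{Inserting the numbers of fixed points into the formula for the constant $\widetilde\alpha$ in \cite{sen} gives $\widetilde\alpha=1$ in all our models.}
\be\label{prod}
\Phi=e\Big(\frac\rho M+\frac{\chi\sigma}{24}+v\Big)\prod_{r=0}^{N-1}\prod_{p,l,j}
\Big[1-e\Big(\frac rN+p\sigma+\frac{l\rho}M+jv\Big)\Big]^{a(r,p,l,j)} .
\ee
Here $p,l\ge0$ and $j$ are integers, with $j<0$ if $p=l=0$. The exponent is the number of $g_M^p$ twisted states with $L_0=pl/M$, $J_L=j$ and $(g_M,g_N)$ eigenvalues $(e(l/M),e(r/N))$.

\item[(b)] With $k=w-2>0$, $\ln[(\det Y)^k|\Phi|^2]$ is a threshold integral of a sum over $u\in L^*$. The summand depends on $u$ and $\Omega$ only through $u^2$, $|D_u|^2/\det Y$ and the class of $u$ in $L^*/L$.

\item[(c)] $\Phi$ is meromorphic on the Siegel upper half space. Its zeroes and poles lie on surfaces $D_u=0$ with $u\in L^*$, $j$ odd and $0<u^2\le\frac14$. The pair $\pm u$ contributes to the order of $\Phi$ the number of $g_M^{n_1}g_N^{-n_2}$ twisted states with $J_L=1$, $L_0=\frac14-u^2$ and eigenvalues $(e(-m_1),e(m_2))$. The zeroes are all double, and occur for
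\be\label{zeros}
u^2=\tfrac14,\qquad m_1,m_2\in\Z,\quad n_1\in M\Z,\quad n_2\in N\Z .
\ee
\end{itemize}
From now on a pole will mean a pole of $1/\Phi$, that is, one of the surfaces \eqref{zeros}.

Property (b) only concerns $|\Phi|$, whereas we need phases. We shall fix them by using reflections. Introduce homogeneous coordinates $\xi=t\,(1,\rho,\sigma,v,\det\Omega)$ and put $\widehat\Phi(\xi)=t^{-k}\Phi(\Omega)$. Isometries of $L$ act linearly on $\xi$ and preserve $|t|^2\det Y$. Call $r\in L$ a root if $r^2=1$. The reflection $u\to u-2(u\cdot r)r$ acts trivially on $L^*/L$, so by (b) it preserves $|\widehat\Phi|$. It therefore multiplies $\widehat\Phi$ by a constant. Expanding near the mirror $D_r=0$, we see that this constant is $+1$ if the order of $\Phi$ on the mirror is even.

This order is indeed even. The multiples of $r$ in $L^*$ lie in $\frac12\Z r$, so by (c) only $u=\pm r/2$ can contribute. The states being counted then have $J_L=1$, $L_0=0$, eigenvalues $\pm1$, and a twist of order at most two. A sector twisted by an involution has no such states, since its ground states have $J_L=0$. In the untwisted sector they correspond to harmonic $(2,q)$ forms. The $(2,0)$ and $(2,2)$ forms are both invariant, and the two $(2,1)$ forms on $T^4$ have inverse eigenvalues. The states therefore come in pairs, and $\widehat\Phi$ is invariant under all root reflections.

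The surfaces $v=0$, $2v=1$, $2v=\rho$, $2v=M\sigma$ and $2v=N\det\Omega$ are mirrors of roots. Composing the first reflection with each of the others gives $v\to v+1$ and
\be\label{sdual}
\Phi(\gamma^T\Omega\gamma)=\Phi(\Omega),\qquad\gamma\in\widehat\Gamma,
\ee
\be\label{U}
\Phi\Big(\frac\rho\delta,\frac\sigma\delta,\frac{v-\ell\det\Omega}\delta\Big)=\delta^k\,\Phi(\rho,\sigma,v),\qquad
\delta=1+2\ell v-\ell^2\det\Omega,\quad \ell\in N\Z .
\ee
In particular $\Phi$ is even in $v$. The functions $f_1$ and $f_2$ are defined by
\be\label{diag}
\Phi=-4\pi^2v^2f_1(\rho)f_2(\sigma)\,[1+O(v^2)] .
\ee

For $n_2\ne0$ we can complete the square:
\be\label{square}
D_u=n_2\det(\Omega-X_u)+\frac{u^2}{n_2},\qquad
X_u=\frac1{n_2}\begin{pmatrix}-n_1&j/2\\ j/2&m_1\end{pmatrix}.
\ee
Near a pole with $n_2=\ell>0$ we use three independent complex coordinates $(R,\tau,\bar\tau)$, defined by
\be\label{coord}
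\Omega=X_u+\frac{iR}{2\ell}\,Y(\tau),\qquad
Y(\tau)=\frac1{\tau_2}\begin{pmatrix}1&-\tau_1\\-\tau_1&\tau\bar\tau\end{pmatrix}.
\ee
Then $D_u=(1-R^2)/(4\ell)$. The pole is at $R=1$, with $\tau$ and $-\bar\tau$ in the upper half plane.

Consider first the pole $\ell\det\Omega-v=0$. Substituting \eqref{coord} into \eqref{U}, we find
\be\label{delta}
\delta=\frac{R\tau}{\tau-\bar\tau}+\frac{(R-1)^2}4 .
\ee
Hence $\rho/\delta=-1/(\ell\tau)$ and $\sigma/\delta=-\bar\tau/\ell$ up to terms of order $(R-1)^2$. Eqs.~\eqref{U} and \eqref{diag} now give the full singular part:
\be\label{sing}
\frac1\Phi=-\frac{4\ell^2}{\pi^2}\,\frac{R^w\,\kappa_\ell(\tau)}{(R^2-1)^2}+\hbox{regular}.
\ee

We shall now show that the other poles are images of this one. Modulo periods, a pole with $n_2=\ell$ is specified by the triple $(A,B,C)=(n_1,-j,-m_1)$ taken mod $(M\ell,2\ell,\ell)$. With $B=2\beta+1$, the conditions \eqref{zeros} become
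\be\label{cong}
A\in M\Z,\qquad \beta(\beta+1)\equiv AC\ \ {\rm mod}\ \ell .
\ee
The group $\widehat\Gamma$ acts on the triple as on a binary quadratic form. The pole in \eqref{sing} is $(0,1,0)$, and its image under $\gamma$ is $(ac,ad+bc,bd)$.

Suppose that $\gcd(M,\ell)$ divides $\beta$. Acting with $V^y$ and then with $T^x$ changes $\beta$ by
\be
MyC+x\,(A+MyB+M^2y^2C).
\ee
If a prime $p$ divides both $\ell$ and $\beta+1$, then it does not divide $MB$. The change is therefore non-zero mod $p$ for one of $(x,y)=(1,0),(0,1),(1,1)$. For the other primes dividing $\ell$ we take $(x,y)\equiv(0,0)$. By the Chinese remainder theorem we may thus assume that $\beta+1$ is prime to $\ell$. Choose $b$ with $b(\beta+1)\equiv C$ mod $\ell$. Then \eqref{cong} gives $bA\equiv\beta$, and the triple is the image of $(0,1,0)$ under $V^{A/M}T^b=\sm1bA{1+bA}$.

If $\gcd(M,\ell)$ is 1 or a prime power, it divides $\beta$ or $\beta+1$ by \eqref{cong}. These two cases are exchanged by $v\to-v$. Every pole is then a $\widehat\Gamma$ image of $(0,1,0)$. By \eqref{sdual} its singular part is \eqref{sing} with $\kappa_\ell(\gamma\tau)$ in place of $\kappa_\ell(\tau)$, and $e(-\vec q\cdot X_u)$ is the phase in \eqref{K}. Thus $K_\ell$ has one term for each pole, and this term does not depend on the choice of $\gamma$.

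The only remaining case is $(M,N)=(6,2)$ with $\ell$ divisible by 3, where we have missed the triples with $B\equiv\pm5$ mod 12. For $N=2$, the shift $v\to v+1$ and \eqref{U} generate an action of $\Gamma_0(2)$. An element $\sm\alpha{b'}{c'}{d'}$ divides $\rho$ and $\sigma$ by $\delta=(c'v+d')^2-c'^2\rho\sigma$, and sends $v$ to $[(\alpha v+b')(c'v+d')-\alpha c'\rho\sigma]/\delta$. Take $\alpha$ to be the largest power of 3 dividing $\ell$, and $c'=\ell/\alpha$. The pole that is mapped to $v=0$ is $(0,B_0,0)$, with $B_0=\alpha d'+b'c'\equiv5$ mod 12. Near it $\delta$ is $\alpha^{-2}$ times \eqref{delta}. Multiplication by $B_0$ maps the triples already found bijectively onto the missing ones. In this case we must therefore add to \eqref{K}
\be\label{extra}
\alpha^{-2w}\sum_\gamma\exp\left[\frac{i\pi B_0}\ell\Big(ac\,Q^2+(ad+bc)J+bd\,P^2\Big)\right]\kappa_{\ell/\alpha^2}(\gamma\tau),
\ee
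with the same set of $\gamma$.

Finally, \eqref{U} with a suitable $\ell$ maps a pole with $n_2=0$ to one with $n_2\ne0$, since $j\ne0$. Hence root reflections and periods relate every pole to $v=0$.

\section{The contour integral}\label{s3}

In this section we shall derive \eqref{main}. We put $\epsilon=\Lambda^{-1/2}$, which we may assume to be small, and call a quantity negligible if it is bounded by $e^{O(1/\epsilon)}$. We write $a\gtrsim b$ if $a/b$ is bounded below by a positive constant.

A Humbert surface will mean a surface $D_u=0$ with $u\in\Z^5$ and $u^2=\frac14$. Every pole is a Humbert surface. We show in appendix \ref{sb} that, if all eigenvalues of $Y$ and $Y^{-1}$ are $\gtrsim\epsilon$, then
\be\label{sep}
|D_u|+|D_{u'}|\gtrsim\epsilon^2\quad\hbox{for distinct Humbert surfaces},
\ee
\be\label{bound}
|1/\Phi|\le e^{O(1/\epsilon)}\,\max\big(1,\ \sup\nolimits_u|D_u|^{-2}\big),
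\ee
where the supremum is over all Humbert surfaces.

For a positive matrix $\widehat Y$ of unit determinant, any $\Omega$ with imaginary part proportional to $\widehat Y$ can be written as
\be\label{cap}
\Omega=X_u+\frac1{2\ell}\,(ix\widehat Y+W),\qquad W\ \hbox{real},\quad {\rm tr}\,(\widehat Y^{-1}W)=0 .
\ee
The matrices $W$ form a Euclidean plane with radial coordinate $\varrho=\sqrt{-\det W}$. By \eqref{square}, a Humbert surface with $n_2=\ell$ meets this set in the hemisphere $x^2+\varrho^2=1$, $x>0$. In particular $\det Y\le1/(4\ell^2)$ on the surface. By the cap above a positive matrix $Y'$ we shall mean the part of the pole where $Y=sY'$ with $s\ge1$. It is a spherical cap, possibly empty.

Around a point $\Omega$ of the pole we use the small circle $\Omega+\zeta Y$, $|\zeta|=\epsilon^3$. The union of these circles over a cap will be called its tube. Since $D_u(X+zY)$ is a real quadratic in $z$ that vanishes at $z=i$, we have
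\be
D_u(\Omega+\zeta Y)=\ell\,\zeta(2i+\zeta)\det Y .
\ee
Suppose that the eigenvalues of $Y$ are $\gtrsim\epsilon$. Then so are those of $Y^{-1}$, and $\epsilon^5\lesssim|D_u|\le\epsilon^3$ on the circle. By \eqref{sep} the circle encloses no other Humbert surface, and by \eqref{sep} and \eqref{bound} $1/\Phi$ is negligible on it. The maximum principle shows that $D_u^2/\Phi$ is negligible at its centre.

We now proceed in three steps.

\begin{enumerate}
\item {\it Lowering the contour.} In \eqref{int} choose $Y=Y_0$ to be a period of $\Phi$, such that ${\rm Im}\,D_u\ne0$ for all Humbert surfaces with $n_2=0$. This is possible in any domain. Replace $\Omega$ by $X+zY_0$ and average over $z\in[i,i+1]$, which leaves the integral unchanged. For each $X$ we lower the $z$ contour. The vertical sides cancel by periodicity.

For $n_2=0$ we have $|D_u|\ge{\rm Im}\,z$, so these surfaces are never crossed. For $n_2\ne0$, a root of $D_u$ with $0\le{\rm Re}\,z\le1$ and ${\rm Im}\,z\ge\epsilon/4$ requires $n_2=O(1/\epsilon)$ and $X_u-X=O(1)$, by \eqref{cap}. There are $O(\epsilon^{-4})$ such roots. We can therefore stop at a height between $\epsilon/2$ and $\epsilon$, depending on $X$, whose distance from all roots is $\gtrsim\epsilon^5$. On this line $|D_u|\gtrsim\epsilon^{10}$ for all $u$, and $\vec q\cdot Y=O(\epsilon\Lambda)=O(1/\epsilon)$. The integral along it is negligible by \eqref{bound}. So are the residues picked up at heights below $\epsilon$, by the estimate on the small circles.

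After integration over $X$, the remaining residues combine into integrals over the tubes of the caps above $\epsilon Y_0$. There is one tube for each pole with $n_2>0$ modulo periods.

\item {\it Moving the caps to the attractor point.} Let
\be
Y_1=\sqrt{\Lambda/\Delta}\ Y(\tau_*)=\sqrt\Lambda\begin{pmatrix}Q^2&J\\J&P^2\end{pmatrix}^{-1}.
\ee
Its eigenvalues are at least $\epsilon$, and $\vec q\cdot Y_1=1/\epsilon$. Along the straight segment from $\epsilon Y_0$ to $Y_1$ the eigenvalues thus remain $\gtrsim\epsilon$, and $\vec q\cdot Y$ remains $O(1/\epsilon)$. We move each tube along this segment. It never meets a pole, so by Stokes' theorem its integral changes only by the integral over the chain swept out by its boundary. The integrand is negligible there. The chain is parametrized by algebraic functions of bounded degree and lies in a ball of radius $O(1/\epsilon)$, so its volume is $O(\epsilon^{-3})$. Only $O(\epsilon^{-4})$ poles ever have a non-empty cap, and the total change is negligible.

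\item {\it Evaluating the residues.} The cap above $Y_1$ is given by \eqref{cap} with $\widehat Y=Y(\tau_*)$ and $\ell/\ell_0\le x\le1$. On its tube we have
\be
R^2=x^2+\varrho^2,\qquad e(-\vec q\cdot\Omega)=e(-\vec q\cdot X_u)\,e^{Sx/\ell},\qquad
d\rho\,d\sigma\,dv=\frac{i}{4\ell^3}\,dx\,\varrho\,d\varrho\,d\phi ,
\ee
where $\phi$ is the polar angle of $W$ and the $x$ circle runs clockwise.

Comparing \eqref{cap} with \eqref{coord} gives $x/R=\frac12{\rm tr}\,[Y(\tau_*)^{-1}Y(\tau)]$. This is the hyperbolic cosine of the distance from $\tau_*$ to $\tau$. In terms of $\omega=(\tau-\tau_*)/(\tau-\bar\tau_*)$ and its independent conjugate $\bar\omega$, it equals $(1+\omega\bar\omega)/(1-\omega\bar\omega)$. A shift of $\phi$ rotates $\omega$ and $\bar\omega$ in opposite directions. Since $K_\ell$ is holomorphic for $|\omega|,|\bar\omega|<1$, its average over $\phi$ is holomorphic in $\omega\bar\omega$ on the unit disc. This average is $\langle K_\ell\rangle(x/R)$, and it is analytic in the right half plane as stated in \S\ref{s1}.

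Write $H=\langle K_\ell\rangle$ and $a=S/\ell$. By \eqref{sing}, the poles with $n_2=\ell$ contribute to $(-1)^Jd(\vec q)$ the amount
\begin{align}
&\frac2{M\ell}\int d(\varrho^2)\ \mathop{\rm Res}_{x=\sqrt{1-\varrho^2}}\frac{R^wH(x/R)\,e^{ax}}{(R^2-1)^2}\nonumber\\
&\quad=\frac1{M\ell}\int_{\ell/\ell_0}^1dx\ e^{ax}\Big[wH+\frac{1-x^2}xH'+\frac axH-\frac H{x^2}\Big]\nonumber\\
&\quad=\frac1{M\ell}\int_{\ell/\ell_0}^1dx\,\Big\{(ax+w+1)\,e^{ax}H+\frac d{dx}\Big[\frac{1-x^2}x\,e^{ax}H\Big]\Big\}.
\end{align}
The estimate on $D_u^2/\Phi$ shows that $H$ is negligible throughout the range of integration. The boundary term vanishes at $x=1$, and it is negligible at $x=\ell/\ell_0$, where $ax=2\pi\sqrt\Lambda$. Summing over $\ell$ gives \eqref{main}.
\end{enumerate}

By \eqref{diag}, the index jumps across the wall ${\rm Im}\,v=0$ by $\pm J$ times the product of the relevant Fourier coefficients of $1/f_1$ and $1/f_2$. For allowed charges on K3 these coefficients are at least the numbers of partitions of $(n+1)/\lambda$ and $(m+1)/\lambda$. This justifies the remark on the error term below \eqref{main}.

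\section{Asymptotic Growth}\label{s4}

Let $\tau_*$ lie in a compact set, so that $\Lambda=O(S)$. Since $\langle K_\ell\rangle$ is negligible, the terms in \eqref{main} with $\ell\ge2N$ or $x<\frac12$ are together bounded by $\exp[S/(2N)+O(\sqrt S)]$. In the remaining integral we insert
\be
\langle K_N\rangle(x)=K_N(\tau_*)+\tfrac12(x-1)\nabla^2K_N(\tau_*)+O\big((x-1)^2\big)
\ee
and obtain \eqref{asym}. It remains to decide when the leading term survives.

\paragraph{The selection rule.}
The translations $\rho\to\rho+M/\lambda$ and $\sigma\to\sigma+1/\lambda$ preserve $L$. They permute the roots and permute the poles. Let $F$ be the projection of $1/\Phi$ onto a character of these translations. It contains the Fourier coefficients with given $n$ and $m$ mod $\lambda$. Each translate of $1/\Phi$ is invariant under the root reflections, and hence so is $F$.

By \eqref{diag}, the singular part of $F$ at $v=0$ is proportional to the product of the corresponding projections of $1/f_1$ and $1/f_2$. Appendix \ref{sa} shows that this product vanishes if \eqref{sel} fails. Since all poles are related to $v=0$, $F$ is then holomorphic everywhere. But $F$ is a modular form of negative weight for a finite index subgroup of $Sp(2,\Z)$ (see appendix \ref{sb}), so it must vanish \cite{kl}. This proves that $d(\vec q)=0$ unless the charges are allowed.

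\paragraph{Non-vanishing of $K_N$.}
Now let the charges be allowed. If $K_N$ vanished identically, it would also vanish with $\tau$ and $\tau'=-\bar\tau$ treated as independent variables. We shall rule this out by holding $\tau$ fixed and taking $\tau'=i/t$ with $t\to\infty$. Growth rates below are given up to powers of $t$.

An element $\gamma\in\Gamma$ acts on $\tau'$ as $\gamma'=\sm a{-b}{-c}d$. By \eqref{f2} and the transformation law of $\eta$, the corresponding term grows as
\be\label{rate}
\exp\Big[\frac{2\pi t}{24M}\sum_s e_s\,\frac{\gcd(Mb,s)^2}{s}\Big],
\ee
where $s$ runs over the orders of stabilizers of points of $\MM$. We have $e_s>0$ for $s>1$ and $\sum_s se_s=24$. Thus \eqref{rate} is at most $e^{2\pi t/M}$, with equality precisely when every $s$ divides $Mb$. Every $s$ divides ${\rm lcm}(M,N)$, and some $s$ is a multiple of $N$ because $g_N$ has a fixed point. The condition for equality is therefore that $N$ divides $Mb$.

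Elements outside $\Gamma$ are needed in $K_N$ only if $\lambda>1$. Their terms depend on $\tau'$ through $1/f_1(\rho)$ with $\rho=-1/(N\gamma'\tau')$ and $\gamma\in\Gamma$. Put $N_0=\gcd(d,N)$. It is prime to $M$, so $N_0<N$. An $SL(2,\Z)$ transformation takes $\rho$ to a point with imaginary part $N_0^2t/N$. By \eqref{f1}, $1/f_1$ is a partition function of free chiral fields, and the transformation changes their twist to $g_M^{d/N_0}g_N^{\pm Nb/N_0}$. This element has order $MN_0$ and acts faithfully on the cohomology. Its ground state energy is therefore $-1/(MN_0)$, just as that of $g_M$ is $-1/M$ in \eqref{f1}. These terms grow as $e^{2\pi tN_0/(MN)}$ and are subleading.

The dominant terms thus come from the triples $(Ma,1,C)$, with $a$ defined mod $N$ and $C$ a multiple of $N/\lambda$. The $\lambda$ values of $C$ are related by $\sigma\to\sigma+1/\lambda$. By the selection rule this translation preserves the integrand of \eqref{int}, so they give equal terms. For $C=0$ we can take $\gamma=V^a$. Eq.~\eqref{f2} shows that $\tau'^{\,w}f_2(\tau'/N)$ is proportional to $\prod_s\eta(-s/(M\tau'))^{e_s}$, which is invariant under $V$ because $\sum_s se_s=24$. The dominant terms therefore add up to
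\be
\frac{\lambda\,e^{i\pi J/N}}{f_2(\tau'/N)}\Big(\frac\tau{\tau+\tau'}\Big)^{w}\
\sum_{a=0}^{N-1}\frac{e(an/N)}{f_1\big(-\frac1{N\tau}-\frac{aM}N\big)} .
\ee
The sum over $a$ selects the powers $e(n'\rho/M)$ in $1/f_1(\rho)$ with $n'\equiv n$ mod $N$. We check in appendix \ref{sa} that such powers occur for every allowed $n$. Hence $K_N$ does not vanish identically.

The zero set of $K_N$ is then a real analytic set of measure zero, and \eqref{nolog} holds uniformly for $\tau_*$ in any compact set avoiding it. To count charges, fix an allowed residue class and a closed disc in the upper half plane. The charges with $\tau_*$ in the disc and $S\le S_0$ are lattice points in a dilate of a fixed bounded region, and so they become equidistributed as $S_0\to\infty$. The area of the subset of the disc where $|K_N|\le c$ tends to zero with $c$. Thus for any $\varepsilon>0$ there is a constant that bounds $\big|\ln|d(\vec q)|-S/N\big|$ for all but a fraction $\varepsilon$ of these charges, once $S_0$ is large. This is the meaning of `almost all' in \S\ref{s1}.

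\paragraph{Examples.}
On K3 with $M=N=2,3,4$ we have $f_1(\rho)=\eta(\rho)^{24/N}$. There are $N^2$ leading poles with $B=1$. They are related by the fractional translations and contribute equally. The $N^2$ poles with $B=-1$ give the complex conjugate. For allowed charges \eqref{asym} becomes
\be
d(\vec q)=\frac{2(-1)^Je^{S/N}}{(2N\tau_2)^{12/N}}\left[{\rm Re}\,\frac{e^{i\pi J/N}}{\big(\eta(N\tau)\,\overline{\eta(\tau)}\big)^{24/N}}+O(S^{-1})\right],\qquad\tau=\tau_* .
\ee

For $(M,N)=(1,2)$ we have $f_1=f_2=\eta(\tau)^8\eta(2\tau)^8$, and so
\be
\kappa_2=(2\tau_2)^{-8}\,|\eta|^{-24}\big/\big(\vartheta_2^4\,\overline{\vartheta_4^4}\big).
\ee
There are six leading poles. The terms from $\gamma=1,T,V$ and their complex conjugates give
\be
K_2=\frac2{(2\tau_2)^8|\eta^{12}\vartheta_3^4|^2}\ {\rm Re}\left[i^J\left(\frac1{\mu(1-\bar\mu)}-\frac{(-1)^m}\mu-\frac{(-1)^n}{1-\bar\mu}\right)\right],
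\ee
where $\mu=\mu_1+i\mu_2=\vartheta_2^4/\vartheta_3^4$ is the modular lambda function. An S-duality transformation allows us to assume $n\equiv m$ mod 2. Then
\be\label{K2}
(-1)^JK_2=\frac{4\,(-1)^{\lfloor J/2\rfloor}\ p(\mu)}{(2\tau_2)^8\,|\eta^{12}\vartheta_3^4\,\mu(1-\mu)|^2},
\ee
with $p(\mu)$ given by
\be\label{ptab}
\begin{array}{c|cc}
&J\ \hbox{even}&J\ \hbox{odd}\\\hline
n,m\ \hbox{even}&-\mu_2^2&\mu_2\,(|\mu|^2-\mu_1)\\
n,m\ \hbox{odd}&\mu_1(1-\mu_1)&-\mu_2\,(1-\mu_1+|\mu|^2)
\end{array}
\ee
Each entry vanishes on a curve, so the $O(1)$ term in \eqref{nolog} cannot be uniform over all charges. On a fixed ray, however, $\tau_*$ is constant and $K_2(\tau_*)$ takes finitely many values. We show in appendix \ref{sc} that $K_2(\tau_*)=0$ only for charges S-dual to those with $J=0$ and $n,m$ even.

For these charges $\mu_2=0$, and the $1/S$ term of \eqref{asym} takes over. From $d\mu/d\tau=i\pi\vartheta_3^4\,\mu(1-\mu)$ and \eqref{K2} we get
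\be
\nabla^2K_2=-\frac{8\pi^2\tau_2^2}{(2\tau_2)^8\,\eta^{24}},
\ee
which gives \eqref{logcor}.

\section{Conclusion}

The twisted index is a sum of several contributions of equal magnitude, and its growth depends on their relative phases. We have computed these phases. For almost all allowed charges they leave the prediction \eqref{pred} intact, and \eqref{asym} also determines the sign or phase of the index. Destructive interference produces the selection rule \eqref{sel} and the logarithm in \eqref{logcor}.

The logarithm does not conflict with the one loop calculation of \cite{logs}, since no individual pole carries one. It does show that a macroscopic calculation must sum over the different $\Z_N$ orbifolds with their phases. Eq.~\eqref{K} gives the answer that such a calculation should reproduce.

Our formula is not exact, and its error term need not be small at the low charges tabulated in \cite{gssv}. Apart from the $(1,2)$ model, we have not determined which attractor points lie on the zero set of $K_N$. We have also not treated non-geometric symmetries \cite{pv}, or charges outside the class counted in \cite{sen}.

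\appendix

\section{Explicit computation of $f_1$ and $f_2$}\label{sa}

As $v\to0$, the factors of \eqref{prod} with $p,l>0$ cancel, because the sum of their exponents over $j$ is a Witten index at positive energy. The factor with $p=l=0$ combines with $e(v)$ to give $-4\pi^2v^2$. The factors with $p=0$, $l>0$ give
\be\label{f1}
f_1(\rho)=e(\rho/M)\prod_\psi\ \prod_{\substack{l>0\\ e(l/M)=g_M(\psi)}}\big[1-g_N(\psi)\,e(l\rho/M)\big]^{(-1)^{\deg\psi}},
\ee
where $\psi$ runs over a basis of harmonic forms with eigenvalues $g_M(\psi)$ and $g_N(\psi)$. The factors with $l=0$, $p>0$ give
\be
\ln f_2(\sigma)=\frac{2\pi i\chi\sigma}{24}-\sum_{p,p'>0}\frac{e(pp'\sigma)}{p'}\ \frac1M\sum_{b=0}^{M-1}\chi\big(g_M^p,\,g_M^bg_N^{p'}\big),
\ee
where $\chi(g,g')$ is the Euler number of the common fixed set of $g$ and $g'$.

The summand depends on $b$ only mod $\gcd(p,M)$, so we may average over $b$ mod $p$ instead. The vectors $(p,0)$ and $(b,p')$ then run over bases of all finite index sublattices of $\Z^2$, each weighted by the inverse of its index. A $G$-orbit with $a$ points is fixed by the sublattices of one lattice of index $a$. It therefore contributes $\sum_{l>0}\ln[1-e(al\sigma)]$. Let $e_s$ be the Euler number of the locus in $\MM/G$ with stabilizer of order $s$. Summing over orbits, we get
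\be\label{f2}
f_2(\sigma)=\prod_s\eta(MN\sigma/s)^{e_s},\qquad w=\frac12\sum_se_s .
\ee
These products are known from the study of invariant Hilbert schemes \cite{bg,piet}. The stabilizers are cyclic, so $s$ divides ${\rm lcm}(M,N)$. For $s>1$, $e_s$ counts the $A_{s-1}$ singularities of $\MM/G$. Since the minimal resolution is a K3 surface, $\sum_sse_s=24$.

On K3 the possible groups and their fixed points were classified by Nikulin \cite{nik}. On $T^4$, $G$ contains a rotation of order ${\rm lcm}(M,N)\in\{2,3,4,6\}$ and a translation of order $\lambda$ commuting with it, which leaves six models. Writing $a^r$ for $\eta(a\sigma)^r$, the functions $f_2$ are
\[
\begin{array}{ll|ll|ll}
\multicolumn{4}{c|}{\rm K3}&\multicolumn{2}{c}{T^4}\\\hline
(1,2)&1^82^8&(2,3),(3,2)&1^22^23^26^2&(2,2)&2^{16}4^{-8}\\
(1,3)&1^63^6&(2,2)&2^{12}&(3,3)&3^99^{-3}\\
(1,4)&1^42^24^4&(3,3)&3^8&(2,4),(4,2)&2^44^68^{-4}\\
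(1,5)&1^45^4&(4,4)&4^6&(2,3),(3,2)&1^12^43^56^{-4}\\
(1,6)&1^22^23^26^2&(2,4),(4,2)&2^44^4&&\\
(1,7)&1^37^3&(2,6),(6,2)&2^36^3&&\\
(1,8)&1^22^14^18^2&&&&
\end{array}
\]
In every case $1/f_2$ is $e(-\chi\sigma/24)$ times a series in $e(\lambda\sigma)$. This gives the condition on $m$ in \eqref{sel}.

We also need the powers of $y=e(\rho/M)$ that occur in $1/f_1$. On K3 an element of order $1,\dots,8$ has trace $24,8,6,4,4,2,3,2$ on the cohomology \cite{nik}. Inserting the resulting eigenvalues into \eqref{f1} gives $f_1(\rho)=f_2(\rho/M)$, in agreement with the cases treated in \cite{gov}. Thus $y/f_1$ is a series in $y^\lambda$ with strictly positive coefficients.

On $T^4$, with $\zeta=e(1/N)$ and congruences taken mod $M$, \eqref{f1} reads
\be
\frac y{f_1}=\prod_{l\equiv0}(1-y^l)^{-6}\ \prod_\pm\Big[\prod_{l\equiv\pm1}(1-\zeta^{\pm1}y^l)^4\prod_{l\equiv\pm2}(1-\zeta^{\pm2}y^l)^{-1}\Big].
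\ee
For $(2,2)$, $(4,2)$, $(3,2)$ and $(2,3)$ this begins with $1+8y$, $1+4y$, $1+5y$ and $1+4y+15y^2$ respectively, so every class of exponents mod $N$ occurs. For $(2,4)$ it is a series in $y^2$ beginning with $1+8y^2$. For $(3,3)$ it is $\prod_l(1-\zeta^ly^l)^3(1-y^{3l})^{-9}$. By Jacobi's identity the first factor contains exactly the exponents $l(l+1)/2$, which are 0 or 1 mod 3.

In all models, then, $1/f_1$ contains no power $y^n$ with $n$ forbidden by \eqref{sel}, and it contains a power in every allowed class mod $N$.

\section{Bounds on $1/\Phi$}\label{sb}

We first prove \eqref{sep}. For two distinct Humbert surfaces, $2u\cdot u'\in\Z+\frac12$. One of the two non-zero integer vectors $u''=u\pm u'$ therefore has $u''^2\le0$. It is enough to show that $|D_{u''}|\gtrsim\epsilon^2$.

If $n_2''\ne0$, \eqref{square} shows that the quadratic $D_{u''}(X+zY)$ has real roots. Its leading coefficient is $n_2''\det Y$, so its modulus at $z=i$ is at least $\det Y$. If $n_2''=0$, then either $D_{u''}$ is a non-zero integer, or its imaginary part is the trace of $Y$ times a semidefinite matrix with non-zero integer trace. In the last case $|D_{u''}|$ is at least the smaller eigenvalue of $Y$. This proves \eqref{sep}.

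For \eqref{bound} we compare $\Phi$ with the Igusa cusp form $\Phi_{10}$. The elements of $Sp(2,\Z)$ that preserve $L$ and act trivially on $L^*/L$ form a subgroup of finite index. By (b), $\Phi$ is modular under it with a unitary character. This character has finite order, since finite index subgroups of $Sp(2,\Z)$ have Kazhdan's property (T) and hence finite abelianization \cite{bhv}. So $\Phi$ is modular for a subgroup of finite index, and the same holds for its rational translates.

Since $\Phi_{10}$ has a double zero on every Humbert surface, $\Phi_{10}/\Phi$ is holomorphic. It has finitely many $Sp(2,\Z)$ transforms, and by the Koecher principle \cite{kl} they are bounded on Siegel's fundamental domain. On that domain one also has (\cite{hp}, \S5)
\be
|\Phi_{10}(\Omega)|\gtrsim\min(1,|v|)^2\,e^{-2\pi\,{\rm tr}\,Y}.
\ee
Let $\Omega^*$ be the image of $\Omega$ in the fundamental domain. Since $\det Y^*\ge\det Y$ and $k>0$, we obtain
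\be
|1/\Phi(\Omega)|\lesssim\max(1,|v^*|^{-2})\,e^{2\pi\,{\rm tr}\,Y^*}.
\ee
The invariance of $|D_u|^2/\det Y$ gives $|v^*|\ge|D_u(\Omega)|$ for some Humbert surface.

It remains to bound ${\rm tr}\,Y^*$. The minimum of
\be
a^TYa+(b+Xa)^TY^{-1}(b+Xa)
\ee
over non-zero $(a,b)\in\Z^2\times\Z^2$ is invariant under $Sp(2,\Z)$, and it is $\gtrsim\epsilon$ by our assumption on $Y$. Hence $(Y^{*-1})_{ii}\gtrsim\epsilon$. For a reduced matrix $Y^*_{ii}\,(Y^{*-1})_{ii}\le\frac43$, so ${\rm tr}\,Y^*=O(1/\epsilon)$. This proves \eqref{bound}.

\section{Zeroes of $K_2$}\label{sc}

In this appendix we shall find when the entries of \eqref{ptab} vanish at the attractor point of the charges themselves. This point satisfies $m\tau_*^2-J\tau_*+n=0$.

The function $\mu$ is real precisely on the $SL(2,\Z)$ images of the imaginary axis. Thus $\mu_2=0$ if and only if the charges are S-dual to charges with $J=0$. This cannot happen for odd $J$, and for even $n,m,J$ it gives the exceptional family. The factor $1-\mu_1+|\mu|^2$ is always positive. Two factors remain, and we treat them by complex multiplication. In both cases $\gcd(n,m,J)$ is odd, so we can divide by it without changing the parities. The lattice ${\mathfrak a}=\Z\tau_*+\Z$ is then an invertible ideal of the order ${\cal O}$ of discriminant $J^2-4nm$.

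First let $n,m$ be even and $J$ odd. The equation $|\mu|^2=\mu_1$ says that
\be
z=\frac\mu{1-\mu}=16\,\frac{\eta(2\tau_*)^8}{\eta(\tau_*/2)^8}
\ee
is imaginary. The discriminant is 1 mod 8, so 2 splits in ${\cal O}$ as ${\mathfrak p}\bar{\mathfrak p}$ with ${\mathfrak p}\ne\bar{\mathfrak p}$. The numbers $2\tau_*$ and $\tau_*/2$ satisfy integral quadratic equations of the same discriminant. The sublattices $2\Z\tau_*+\Z$ and $\Z\tau_*+2\Z$ are therefore ${\mathfrak p}{\mathfrak a}$ and $\bar{\mathfrak p}{\mathfrak a}$, and $z^3$ is the ratio of their modular discriminants. This ratio generates the ideal $(\bar{\mathfrak p}/{\mathfrak p})^{12}$ (\cite{lang}, chapter 12). An imaginary number generates an ideal invariant under complex conjugation, so $z$ is not imaginary.

Next let $n,m$ be odd and $J$ even. We must exclude $\mu_1=0$ and $\mu_1=1$. We use Shimura reciprocity (\cite{lang}, chapter 11): each 2-adic unit of ${\cal O}$ determines a Galois automorphism, which acts on $\mu(\tau)$ through the matrix of multiplication by the unit on the basis $(\tau,1)$, reduced mod 2. Take the unit $m\tau_*$, whose norm $mn$ is odd. Its matrices on the bases $(\tau_*,1)$ and $(-\bar\tau_*,1)$ are $\sm J{-n}m0$ and $\sm0{-n}mJ$. Both are congruent mod 2 to the matrix of $\tau\to-1/\tau$, which sends $\mu$ to $1-\mu$. The automorphism therefore sends $2\mu_1=\mu(\tau_*)+\mu(-\bar\tau_*)$ to $2-2\mu_1$. Hence $\mu_1$ can be rational only if it equals $\frac12$.

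\end{document}
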